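# Analytical solutions to one-dimensional chaotic dynamics: a characterization of the solvable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which chaotic interval maps have an $n$-th iterate given by one formula of fixed length, built from arithmetic operations, the integer part and solutions of algebraic differential equations. A transitive, piecewise analytic map has such a formula if and only if it is conjugate to a piecewise Möbius map by a piecewise differentially algebraic homeomorphism. For the asymmetric tent map we obtain fixed-length solutions at every parameter value. Arithmetic operations suffice exactly when the parameter is algebraic, and for all but countably many parameters even the elementary functions do not suffice.

## I. Introduction

A few chaotic systems can be solved exactly for all times and all initial conditions. The standard example is the logistic map $4x(1-x)$, whose $n$-th iterate is $\sin^2(2^n\arcsin\sqrt x)$. Pingel, Schmelcher and Diakonos [1] solved the conjugates of the symmetric and of the asymmetric tent map. Their symmetric solution has a fixed length, whereas the asymmetric one contains nested sums of up to $2^n$ terms. They conjectured that the underlying superposition of modes extends to arbitrary single humped maps and might lead to their solutions.

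For maps defined on the whole complex plane the limits of solvability are known. Boshernitzan and Rubel [2] related them to *coherence*, the existence of one algebraic differential equation satisfied by all iterates. By their work and that of Ritt [3], the coherent rational maps of degree at least two are the power, Chebyshev and Lattès maps (see also Casale [4]). Bergweiler [5] excluded transcendental entire maps. These results do not cover maps with kinks, cusps or analytically unrelated branches. In the other direction, Istrate, Prunescu and Shunia [6] recently gave fixed-length arithmetic expressions for tent and logistic orbits with rational parameter and rational starting point. Their expressions operate on numerators and denominators.

Two questions therefore remain. Can the growing sums in [1] be removed? And which interval maps have a fixed-length solution valid for every real initial condition?

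We answer the first question, and the second for transitive, piecewise analytic maps. Section II solves the asymmetric tent map and then all piecewise Möbius maps, with arbitrary real coefficients and no Markov assumption. Section III proves that the conjugates of these maps are the only solvable ones. Section IV shows that the special functions in our solution of the asymmetric tent map cannot in general be avoided.

## II. Solutions to the dynamics of piecewise Möbius maps and their conjugates

### A. The concept of a closed formula

All maps $f:[0,1]\to[0,1]$ are continuous, and $f^n$ denotes the $n$-th iterate. We call $f$ *piecewise analytic* if there is a finite set $C\supset\{0,1\}$ outside which $f$ is real analytic with $f'\neq0$. The points of $\bigcup_{k<n}f^{-k}(C)$ cut $[0,1]$ into finitely many intervals, the *laps* of $f^n$. The map is *piecewise Möbius* if it is fractional linear between consecutive points of $C$.

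An analytic function $y(x)$ is *differentially algebraic* (DA) if $P(x,y,y',\dots,y^{(N)})=0$ for some nonzero polynomial $P$. Compositions and local inverses of DA functions are DA [2]. A piecewise analytic homeomorphism with DA pieces is called *piecewise DA*.

A *formula* is a finite real expression in $n$, $x$ and real constants. We distinguish three increasing classes.

* *Arithmetic* formulae use $+,-,\times$, $1/y$, $\lfloor y\rfloor$ and integer powers $y^{\lfloor z\rfloor}$.
* *Elementary* formulae may also use $\exp$, $\log$, $\sin$ and $\arctan$.
* *Special* formulae may also use $\operatorname{Re}\Phi(y+iz)$ and $\operatorname{Im}\Phi(y+iz)$, for any holomorphic DA functions $\Phi$ on connected open sets.

An operation returns $0$ outside its domain. Since $-\lfloor y/(1+y^2)\rfloor$ is the indicator of $y<0$, finite case distinctions are arithmetic. So is the modulo operation. We call $f$ *solvable* if one special formula equals $f^n(x)$ for all $n\ge1$ and all $x\in[0,1]$.

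We first record how integer data can be expressed.

**Lemma 1.** *(a) A function $\mathbb N^k\to\mathbb Z$ computable in time bounded by a fixed tower of exponentials has an arithmetic formula with integer constants only. (b) Every function $\mathbb N^k\to\mathbb Z$ has an arithmetic formula with real constants.*

Part (a) is Mazzanti's theorem on Kalmár elementary functions [7]. Part (b) uses the old device of storing a sequence in the digits of a constant [8]. By pairing arguments and taking differences, it suffices to treat $g:\mathbb N\to\mathbb N$.

Choose $N_0=0$ and $N_{k+1}\ge N_k+2$ with $N_{k+1}\ge g(j)$ for all $j\le N_k$. Put $c_1=\sum_{k\ge1}2^{-N_k}$. For $N_k\le j<N_{k+1}$, the fractional part $\{2^jc_1\}$ is positive and less than $2^{j+1-N_{k+1}}$. Hence
$$\nu(j):=j+\lfloor 1/\{2^jc_1\}\rfloor\ge N_{k+1},\qquad \nu(\nu(j))\ge N_{k+2}\ge g(j).$$
The integers $m_j=(j+\nu(\nu(j)))^2+j$ are distinct, and $m_j\ge g(j)$. The terms of $c_2=\sum_jg(j)2^{-(m_j+1)^2}$ therefore occupy disjoint blocks of binary digits, and
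$$g(j)=\lfloor2^{(m_j+1)^2}c_2\rfloor \bmod 2^{2m_j+1}.$$
This proves (b). We shall not need (b) for the asymmetric tent map or for maps with algebraic coefficients.

### B. Trajectories of the asymmetric tent map

Let $0<p<1$ and $q=1-p$. The asymmetric tent map (ATM) is $t_p(x)=\min\{x/p,(1-x)/q\}$. Its inverse branches are $\varphi_0(y)=py$ and $\varphi_1(y)=1-qy$. For a binary word $w$ of length $n$ put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$. The laps of $t_p^n$ are the intervals $\varphi_w([0,1])$, and on them $t_p^n=\varphi_w^{-1}$.

*Rational parameters.* Let $p=a/b$ and $c=b-a$. We combine two familiar devices: the Frobenius congruence for constant terms [9], and the reading of coefficients from the digits of a large number. Put $D=(abc)^n$ and $R=D/b$, and let $\ell>D$ be a prime. The $D$-th prime will do, and it has a formula by Lemma 1(a). Define
$$E=\frac{\ell^n-1}{\ell-1},\qquad Z=\ell^{E+2},\qquad G(z)=\frac{Dz^{D+2}-(D+1)z^{D+1}+z}{(z-1)^2},$$
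$$F(z)=\frac{1-z^{(a-\ell b)(R+1)}}{1-z^{a-\ell b}}+z^D\,\frac{1-z^{-(c+\ell b)R}}{1-z^{-(c+\ell b)}} .$$
Then $G(z)=\sum_{v=0}^Dvz^v$. Also $F(z)=\sum z^{u-\ell v}$, where $(u,v)$ runs over the pairs $(aj,bj)$ with $0\le j\le R$ and $(D-cj,bj)$ with $0\le j<R$. Every pair satisfies $v/D=t_p(u/D)$, and no $u$ occurs twice.

Fix an integer $0\le X\le b^n$ and put $u^*=(ac)^nX$. By induction $Dt_p^k(X/b^n)$ is a multiple of $(ac)^{n-k}$ for $k\le n$. The first $n$ steps of this orbit therefore occur among the pairs.

Now consider $H(z)=z^{-u^*}F(z)^EG(z^{\ell^n})$. Modulo $\ell$ we have $F(z)^E\equiv\prod_{k=0}^{n-1}F(z^{\ell^k})$. After this replacement the exponents in $H$ are
$$(u_0-u^*)+\sum_{k=1}^{n-1}\ell^k(u_k-v_{k-1})+\ell^n(v-v_{n-1}).$$
Each bracket has modulus less than $\ell$, so the exponent is zero only if all brackets are zero. This selects exactly the orbit of $X/b^n$. The constant term of $H$ is thus congruent modulo $\ell$ to $Dt_p^n(X/b^n)$, which lies in $[0,\ell)$.

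The coefficients of $H$ are nonnegative integers with sum $(2R+1)^ED(D+1)/2<Z$. In $H(Z)$ the negative powers therefore contribute less than $1$, and the positive powers contribute a multiple of $\ell$. Hence $t_p^n(X/b^n)$ equals
$$V(X)=\frac1D\Big(\big\lfloor Z^{-(ac)^nX}F(Z)^E\,G(Z^{\ell^n})\big\rfloor\bmod\ell\Big).\tag{1}$$
All lap endpoints lie in $b^{-n}\mathbb Z$, so linear interpolation is exact. For every real $x\in[0,1]$ we obtain
$$t_p^n(x)=V(X)+(b^nx-X)\,[V(X+1)-V(X)],\qquad X=\lfloor b^nx\rfloor.\tag{2}$$

*Arbitrary parameters.* Here the idea is to let analytic continuation compose the branches. Let $\lambda(\tau)$ be the modular lambda function. It is DA and is the universal covering of $\mathbb C\setminus\{0,1\}$ by the upper half plane. Its deck group $\Gamma$ is freely generated by
$$\sigma_0(\tau)=\tau+2,\qquad\sigma_1(\tau)=\frac{\tau}{1-2\tau}.$$
Moreover $\lambda(-1/\tau)=1-\lambda(\tau)$, and $\lambda\sim16e^{i\pi\tau}$ as $\operatorname{Im}\tau\to\infty$. We use the classical uniformization of the incomplete Beta function,
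$$B_{\alpha\beta}(\tau)=\int_{i\infty}^{\tau}\lambda^{\alpha-1}(1-\lambda)^{\beta-1}\,d\lambda,\qquad \alpha=1+\frac{\log p}{2\pi i},\quad\beta=\frac12+\frac{\log q}{2\pi i}.$$
The logarithms of $\lambda$ and $1-\lambda$ are taken real on the imaginary axis. This function is holomorphic and DA.

Under $\sigma_0$, $\log\lambda$ increases by $2\pi i$ and $\log(1-\lambda)$ is unchanged. Since $B_{\alpha\beta}\to0$ at $i\infty$ in vertical strips, it follows that $B_{\alpha\beta}\circ\sigma_0=e^{2\pi i\alpha}B_{\alpha\beta}=pB_{\alpha\beta}$.

Next, $B(\alpha,\beta)-B_{\alpha\beta}(\tau)=B_{\beta\alpha}(-1/\tau)$, where $B(\alpha,\beta)\ne0$ is the complete Beta function. Because $-1/\sigma_1(\tau)=-1/\tau+2$, this difference is multiplied by $e^{2\pi i\beta}=-q$ under $\sigma_1$. Consequently
$$\Psi(\tau)=\frac{B_{\alpha\beta}(\tau)}{(1+q)B(\alpha,\beta)}\quad\text{satisfies}\quad\Psi\circ\sigma_0=\varphi_0\circ\Psi,\quad\Psi\circ\sigma_1=\varphi_1\circ\Psi .$$
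Put $\sigma_w=\sigma_{w_1}\circ\dots\circ\sigma_{w_n}$, so that $\Psi\circ\sigma_w=\varphi_w\circ\Psi$. If $w$ contains $r$ ones, then on the lap $\varphi_w([0,1])$
$$t_p^n(x)=\Psi(i)+\frac{x-\Psi(\sigma_w(i))}{p^{\,n-r}(-q)^r}.\tag{3}$$
One value of $\Psi$ at a rational complex point has replaced the sum over lap lengths in [1].

It remains to find $w$ from $x$. The lap endpoints $e_0<\dots<e_{2^n}$ are polynomials in $p$. The words belonging to them do not depend on $p$, and induction on $n$ gives $|de_j/dp|\le n$. Every lap has length at least $\rho^n$, where $\rho=\min(p,q)$.

Fix an integer $\kappa$ with $2^{-\kappa}<\rho/4$, and let $\tilde p,\tilde x$ be $p,x$ truncated after $\kappa n$ binary digits. Choose the least $j$ minimizing $|e_j(\tilde p)-\tilde x|$. Each of these distances differs from $|e_j(p)-x|$ by at most $(n+1)2^{-\kappa n}<\rho^n/2$. Hence $x$ lies in a lap adjacent to $e_j$.

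For these one or two laps, $r$ and $\sigma_w(i)$ are computable in exponential time from $n$, $\lfloor2^{\kappa n}p\rfloor$ and $\lfloor2^{\kappa n}x\rfloor$. So is the value $y\in\{0,1\}$ with $e_j=\varphi_w(y)$. They have formulae by Lemma 1(a). Solving Eq. (3) for $x$ gives $e_j$ exactly, and one comparison of $x$ with $e_j$ selects the lap. Thus Eq. (3) becomes a formula of fixed length.

### C. Trajectories of general piecewise Möbius maps

Let $t$ be piecewise Möbius, with invertible real branch matrices $M_1,\dots,M_m$. On each lap, $t^n$ is given by a product $M_w$ of $n$ of them.

Put $A=\operatorname{diag}(M_1,\dots,M_m)$, and let $S$ permute the $m$ blocks cyclically. Each $M_j$ is the leading block of a block diagonal matrix $S^{-k}AS^k$. Let $\varrho$ be the representation of the free group $\Gamma$ with $\varrho(\sigma_0)=A$ and $\varrho(\sigma_1)=S$. For every word $w$ there is then a $\gamma_w\in\Gamma$ such that $M_w$ is the leading block of $\varrho(\gamma_w)$.

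By Plemelj's theorem [10], every finite-dimensional representation of the fundamental group of a punctured sphere is the monodromy of a linear differential system with rational coefficients. Composing a fundamental solution with $\lambda$, and transposing if necessary, gives an invertible holomorphic matrix $Y(\tau)$ with DA entries and $Y\circ\gamma=\varrho(\gamma)Y$. Therefore
$$M_w=\text{the leading }2\times2\text{ block of }\;Y(\gamma_w(i))\,Y(i)^{-1}.\tag{4}$$

To locate $x$, choose an integer $L=L(n)\ge0$ such that $2^{-L}$ is less than the length of every lap of $t^n$. Put $X=\lfloor2^Lx\rfloor$. The cell $2^{-L}[X,X+1]$ contains at most one lap endpoint, and every lap endpoint has the form $M_v^{-1}(c)$ with $c\in C$. So $(n,X)$ determines words $w^-,w^+,v$ and a point $c\in C$ such that
$$t^n(x)=\begin{cases}M_{w^-}(x),&x<M_v^{-1}(c),\\ M_{w^+}(x),&x\ge M_v^{-1}(c).\end{cases}\tag{5}$$
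If the cell contains no lap endpoint interior to $[0,1]$, we take $w^-=w^+$. By Lemma 1(b), there are formulae for $L$, for the index of $c$, and for the rational points $\gamma_{w^\pm}(i)$ and $\gamma_v(i)$. Eqs. (4) and (5) then solve $t$.

Suppose now that $C$ and the entries of the $M_j$ lie in a real number field $\mathbb Q(\theta)$. Exact arithmetic in this field lists and orders all laps in exponential time. It also yields $L$ and the rational coordinates, in the basis $1,\theta,\theta^2,\dots$, of all coefficients in Eq. (5). Lemma 1(a) then suffices and Eq. (4) is not needed. This case extends the examples of [6] to real initial conditions and algebraic coefficients.

Finally, a piecewise DA homeomorphism $u$ and its inverse are given by finite case distinctions between DA functions. As in [1] we use $(u\circ t\circ u^{-1})^n=u\circ t^n\circ u^{-1}$, and arrive at the following result.

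**Theorem 1.** *Every piecewise Möbius map is solvable, and so is each of its conjugates by a piecewise DA homeomorphism. A piecewise Möbius map with algebraic coefficients and break points has an arithmetic formula with algebraic constants. The ATM is solved by Eq. (3) for every $p$, and by Eqs. (1) and (2) for rational $p$.*

## III. Characterization of the solvable chaotic maps

The converse requires several steps. We first show that a formula forces coherence, then that coherence forces a local Möbius coordinate, and finally that this coordinate extends to the whole interval.

### A. A common differential equation

**Lemma 2.** *Let $k$ be a field of characteristic zero with a derivation. Consider finitely many polynomial systems $y_j'=W_j(y_1,\dots,y_m)$ with coefficients in $k$. There is a nonzero polynomial $P$ over $k$ such that $P(y_1,y_1',\dots,y_1^{(m)})=0$ for every solution of any of these systems in any differential $k$-algebra.*

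Indeed, for one system $y_1,\dots,y_1^{(m)}$ are $m+1$ fixed polynomials in $m$ variables, and so are algebraically dependent over $k$. For several systems we multiply the resulting relations.

We claim that every formula $T$ has finitely many associated polynomial systems over $\mathbb C$ with the following property. For each $n$, every open interval contains a subinterval on which $T(n,\cdot)$ is a component of an analytic solution of one of them. This is a variant of the closure properties of coherent families [2], and we prove it by induction on $T$.

Constants, $n$ and $x$ are trivial. Sums and products of components have derivatives that are polynomial in the components. After shrinking the interval, $\lfloor y\rfloor$ is constant and may be adjoined as a component with zero derivative. We may likewise assume that $y$ vanishes identically or nowhere. In the first case $1/y$ and $y^j$ are constant, and in the second
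$$(1/y)'=-y'(1/y)^2,\qquad (y^j)'=j\,y^j(1/y)\,y'.$$

For a DA function $\Phi(s)$, choose an equation $Q(s,\Phi,\dots,\Phi^{(r)})=0$ of least order, and of least degree in $\Phi^{(r)}$. Then $\Sigma=\partial Q/\partial\Phi^{(r)}$, evaluated on $\Phi$, is not identically zero. Differentiating $Q=0$ shows that $v=(s,\Phi,\dots,\Phi^{(r)},1/\Sigma)$ obeys a polynomial system $dv/ds=W(v)$ away from the zeros of $\Sigma$.

Now let $s=y(x)+iz(x)$. After shrinking the interval, either $s$ is constant, or it stays outside the domain of $\Phi$, or it stays inside and avoids the zeros of $\Sigma$. In the first two cases the result is constant. In the last case $dv/dx=W(v)s'$, and adjoining the complex conjugate equations gives $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$. This proves the claim.

Lemma 2 and analytic continuation along each lap now give:

**Lemma 3.** *A solvable piecewise analytic map is coherent: one nontrivial algebraic differential equation holds for every iterate on the interior of every lap.*

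By an *inverse branch* we mean the inverse of the restriction of some $f^n$ to an open subinterval of one of its laps. Compositions of inverse branches are inverse branches. Inversion acts birationally on $(x,y,y',\dots,y^{(N)})$. So for a coherent map there is also a nonzero polynomial $P$ with
$$P(x,\varphi,\varphi',\dots,\varphi^{(N)})=0\tag{6}$$
for all inverse branches $\varphi$.

### B. Construction of the local coordinate

A *contraction* of a compact interval $J$ is a map $\chi:J\to J$ that is analytic near $J$ and has $0<|\chi'|<1$. If its fixed point is $a$ and $\mu=\chi'(a)$, its Koenigs function is
$$K_\chi=\lim_{m\to\infty}\mu^{-m}(\chi^m-a).$$
The limit converges with all derivatives. The function $K_\chi$ is analytic near $J$, with $K_\chi'>0$ and $K_\chi\circ\chi=\mu K_\chi$.

**Lemma 4.** *Let $\chi,\psi$ be contractions of $J$ with different fixed points, and suppose that all their compositions satisfy Eq. (6). Then $K=K_\chi$ is DA, and $K\circ\psi\circ K^{-1}$ is a Möbius map.*

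The first assertion is as in [2]. Write
$$P(x,a+sy_0,sy_1,\dots,sy_N)=s^d\,[P_0(x,y_0,\dots,y_N)+O(s)],\qquad P_0\neq0.$$
Insert $\varphi=\chi^m$ with $s=\mu^m$, divide by $s^d$, and let $m\to\infty$. This gives $P_0(x,K,\dots,K^{(N)})=0$.

For the second assertion we pass from the discrete maps to flows, as is done for groups of germs in [11]. We then use Lie's classical argument on vector fields of the line.

*From iterates to flows.* For $g\in\{\chi,\psi\}$ and $0\le s\le1$ put $g_s=K_g^{-1}(sK_g)$. This maps $J$ into $J$ and is analytic near $[0,1]\times J$. It equals $g^{2m}$ when $s$ is the $2m$-th power of the multiplier of $g$.

Insert a composition $(g_1)_{s_1}\circ\dots\circ(g_r)_{s_r}$ into the left side of Eq. (6). The result is analytic in $s_1,\dots,s_r$, and it vanishes when each $s_j$ runs through a sequence tending to $0$. It therefore vanishes identically. In the time $\log s$, the family $g_s$ is the flow of
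$$X_g=(K_g/K_g')\,\partial_x .$$
Let $\mathfrak L$ be the real Lie algebra generated by $X_\chi$ and $X_\psi$.

*The algebra has finite dimension.* Composing a function $y(x)$ with the flow of a field $X$ moves its jet $(y,y',\dots,y^{(N)})$ along a field $X^\sharp$. The map $X\mapsto X^\sharp$ preserves brackets. At the jet $\iota_x=(x,1,0,\dots,0)$ of the identity,
$$X^\sharp=(X(x),X'(x),\dots,X^{(N)}(x)).$$
Regard $P(x,\cdot)$ as a function of the jet. Differentiating the identity just obtained once in each $s_j$, at $s_j=1$, gives $(X_{g_r}^\sharp\cdots X_{g_1}^\sharp P)(\iota_x)=0$. Expanding brackets, the same holds for any product of fields $X^\sharp$ with $X\in\mathfrak L$.

Suppose that $\mathfrak L$ contains $N+1$ linearly independent fields. They are analytic, so their Wronskian is nonzero at all but finitely many $x\in J$. For such $x$ the corresponding fields $X^\sharp$ form a frame near $\iota_x$. All partial derivatives of $P(x,\cdot)$ then vanish at $\iota_x$, and $P(x,\cdot)$ is the zero polynomial. This forces $P=0$, a contradiction. Hence $\dim\mathfrak L\le N$.

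*The fields are quadratic.* In the coordinate $z=K(x)$ we have $X_\chi=z\partial_z$ and $[X_\chi,z^k\partial_z]=(k-1)z^k\partial_z$. Since $\mathfrak L$ has finite dimension, each of its elements is annihilated by a nonzero polynomial in $\operatorname{ad}X_\chi$. Each element is therefore a polynomial field, and each of its monomials belongs to $\mathfrak L$.

The field $X_\psi$ vanishes only at the fixed point $z_0\neq0$ of $\psi$, so $\partial_z\in\mathfrak L$. Let $k$ be the highest degree in $\mathfrak L$. If $k\ge3$, then $z^{k-1}\partial_z\in\mathfrak L$, and its bracket with $z^k\partial_z$ has degree $2k-2>k$. Thus $k\le2$.

The field $X_\psi$ has derivative $1$ at $z_0$, so it equals $(z-z_0)(1-c(z-z_0))\partial_z$ for some $c$. Integration shows that $K_\psi$ is a constant multiple of $(z-z_0)/(1-c(z-z_0))$. As $\psi$ is linear in the coordinate $K_\psi$, it is Möbius in $z$. This proves Lemma 4.

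### C. Construction of the conjugation

Let $f$ be piecewise analytic, coherent and topologically transitive. We use two standard facts on transitive piecewise monotone interval maps [12]. Periodic points are dense, and for every interval $U$ finitely many of the images $f^n(U)$, $n\ge1$, cover $[0,1]$.

The set $O=\bigcup_{k\ge0}f^k(C)$ is a finite union of orbits, so it contains only finitely many periodic points. If $b\notin O$, no orbit leading to $b$ meets $C$. The covering property then gives:

$(*)$ For $b\notin O$ and any open interval $U$, some inverse branch $\eta$ defined near $b$ has $\eta(b)\in U$.

*A repelling periodic point outside $O$.* Take a periodic point $b_0\notin O$, and let $k$ be twice its period. Then $f^k$ is analytic and increasing near $b_0$. On each side of $b_0$ it moves nearby points strictly away from $b_0$. Otherwise analyticity would give arbitrarily short $f^k$-invariant intervals, contrary to the covering property. So the inverse branch $\chi_0$ of $f^k$ at $b_0$ attracts a compact neighbourhood of $b_0$.

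By $(*)$, choose $\eta$ with $\eta(b_0)\ne b_0$ in the interior of this neighbourhood. For a small compact neighbourhood $J'$ of $b_0$, the intervals $\chi_0^m\eta(J')$ are disjoint, and their total length is finite. Since $\log\chi_0'$ is Lipschitz, the maps $\chi_0^m\eta$ have uniformly bounded distortion on $J'$. Their images shrink to $b_0$, so their derivatives tend to $0$ uniformly.

For large $m$ they are therefore contractions of $J'$. Their fixed points differ from $b_0$ and converge to it. We obtain infinitely many periodic points of $f$ with multiplier of modulus greater than $1$, and one of them, $b$, lies outside $O$.

Let $\chi$ be the inverse branch fixing $b$ that corresponds to its least period. It is a contraction of a compact neighbourhood $J$ of $b$. Put $K=K_\chi$, and write $J^\circ$ for the interior of $J$.

*Returns to $J$ are Möbius.* Let $\eta$ be an inverse branch near $b$ with $\eta(b)\in J^\circ$. We claim that $K\eta K^{-1}$ is Möbius. If $\eta(b)=b$, then $\eta$ is a power of $\chi$ and the claim is clear.

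Otherwise take $J'=K^{-1}[-\delta,\delta]$ so small that $\eta$ is defined near $J'$ and maps it into $J$. For large $m$, both $\chi$ and $\psi=\chi^m\eta$ are contractions of $J'$, and $\psi(b)\neq b$. By Lemma 4, $K\psi K^{-1}$ is Möbius, and hence so is $K\eta K^{-1}$. This second case occurs by $(*)$, so $K$ is DA.

Now let $\xi_1,\xi_2:V\to J^\circ$ be inverse branches on a common open interval. By $(*)$, choose $\eta$ with $\eta(b)\in V$. Both $K\xi_1\eta K^{-1}$ and $K\xi_2\eta K^{-1}$ are Möbius. Therefore
$$K\circ\xi_1=M\circ K\circ\xi_2\quad\text{for some Möbius map }M,\tag{7}$$
first near $\eta(b)$, and then on all of $V$ by analyticity.

*The global coordinate.* Finitely many images of $J^\circ$ cover $[0,1]$, and each iterate has finitely many laps. We can therefore remove a finite set containing $C$ so that each remaining open interval $I_1,\dots,I_s$ carries an inverse branch $\xi_j:I_j\to J^\circ$. The functions $z_j=K\circ\xi_j$ are bounded, analytic and DA, with nonvanishing derivative. Choose constants $a_j\neq0$ and $b_j$ so that the functions $a_jz_j+b_j$ join to an increasing homeomorphism $h$ of $[0,1]$.

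The intervals $V=I_i\cap f^{-1}(I_j)$ cover all but finitely many points. On $f(V)$, apply Eq. (7) to the inverse branches $\xi_j$ and $\xi_i\circ(f|_V)^{-1}$. This shows that $z_j\circ f$ is a Möbius function of $z_i$ on $V$. Hence $t=h\circ f\circ h^{-1}$ is piecewise Möbius, and $u=h^{-1}$ is piecewise DA.

Together with Theorem 1 and Lemma 3, this gives our main result.

**Theorem 2.** *For a continuous, transitive, piecewise analytic map $f$ of the interval the following are equivalent.*

1. *$f$ is solvable.*
2. *$f$ is coherent.*
3. *$f=u\circ t\circ u^{-1}$, with $t$ piecewise Möbius and $u$ a piecewise DA homeomorphism.*

### D. Examples

Let us perturb one branch of the symmetric tent map:
$$f_\varepsilon(x)=\begin{cases}2x,&x\le\frac12,\\(1-x)\,[2+\varepsilon(2x-1)],&x\ge\frac12,\end{cases}\qquad0<|\varepsilon|<1 .$$
Both inverse branches extend to contractions of $[0,1]$, with different fixed points. The first has Koenigs function $K(x)=x$. If $f_\varepsilon$ were solvable, Lemmas 3 and 4 would make the second branch Möbius, whereas it is quadratic. So arbitrarily small perturbations destroy solvability, even among expanding single humped maps with two full branches.

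For the logistic map $rx(1-x)$ with $0<r\le4$, Lemma 3 reduces the question to the known classification of coherent polynomials [2,3]. It leaves only $r=2$ and $r=4$. For any other $r$, the expressions of [6] for rational orbits thus have no counterpart valid for all real $x$.

## IV. Elementary solutions of the asymmetric tent map

We now ask when the Beta function in Eq. (3) can be avoided. The method is to differentiate with respect to the *number* $p$.

### A. The lap endpoints obey no common equation

Write $e_w(p)=\varphi_w(0)$. This is a polynomial with integer coefficients.

**Lemma 5.** *Fix $0<p<1$. If a complex polynomial $P$ satisfies $P(e_w(p),e_w'(p),\dots,e_w^{(m)}(p))=0$ for all words $w$, then $P=0$.*

The words $0^{k_0}1\,0^{k_1}1\cdots0^{k_m}1$ give
$$e_w(y)=\sum_{j=0}^m(y-1)^jy^{l_j},\qquad l_j=k_0+\dots+k_j,$$
with arbitrary integers $0\le l_0\le\dots\le l_m$. The derivatives at $y=p$ of $\sum_jc_j(y-1)^j(y/p)^{l_j}$ are polynomials in the $l_j$ and $c_j$. Inserting them into $P$ gives a polynomial $Q(l_0,c_0,\dots,l_m,c_m)$, which vanishes whenever the $l_j$ are as above and $c_j=p^{l_j}$.

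A polynomial in $(l,c)$ that vanishes at $(l,p^l)$ for all large integers $l$ is zero, because its monomials have distinct growth rates. Applying this successively to the pairs $j=m,m-1,\dots,0$ gives $Q=0$. Now put all $l_j=0$. Then $P$ vanishes on the jets at $p$ of all polynomials of degree at most $m$. These jets fill $\mathbb C^{m+1}$, so $P=0$.

### B. Differentiation with respect to the parameter

Suppose that $p$ is transcendental and that $t_p$ has an elementary formula $T$. For a word $w$ of length $n$, choose rationals $x_1\ne x_2$ in its lap and put $y_j=T(n,x_j)$. Then
$$e_w(p)=x_1-y_1\,\frac{x_2-x_1}{y_2-y_1}.$$

Treat each integer part in this evaluation, and each zero returned outside a domain, as a new integer input. Rewrite $\sin$ and $\arctan$ by complex exponentials and logarithms. Every $e_w(p)$ is then computed from integers, $i$ and the constants of $T$ in a bounded number of steps. Each step is a field operation, an integer power, or the passage from one member of a pair $(a,e^a)$ to the other. We include the reciprocals of nonzero intermediate results as further steps. Only finitely many patterns of steps occur.

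In each of three cases we find a field $k\subset\mathbb C$, containing $p$, $i$ and the constants of $T$, with a derivation $\partial$ such that $\partial p=1$. The intermediate results of each computation will solve a polynomial system over $k$ that depends only on the pattern. Since $\partial^je_w(p)=e_w^{(j)}(p)$, Lemmas 2 and 5 then contradict each other.

*(i) $T$ is arithmetic.* Take $k=\mathbb C$ and any derivation with $\partial p=1$, which exists because $p$ is transcendental. Integers have derivative zero. The rules for sums, products, reciprocals and integer powers give the required system, as in Sec. III A.

*(ii) $p$ lies outside a countable set.* Let $\mathcal E$ be the set of exponentially algebraic numbers, that is, the coordinates of nonsingular solutions of square systems of exponential polynomial equations over $\mathbb Z$. This set is countable. For $p\notin\mathcal E$, Theorem 1.1 of Kirby [13] provides a derivation of $\mathbb C$ with $\partial p\neq0$ and $\partial e^a=e^a\partial a$ for all $a$. We rescale it so that $\partial p=1$. Exponentials and logarithms now also obey polynomial rules.

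*(iii) Schanuel's conjecture holds.* The conjecture states that
$$\delta(A)=\operatorname{trdeg}\mathbb Q(A,e^A)-\dim_{\mathbb Q}A\ge0$$
for every finite-dimensional $\mathbb Q$-subspace $A\subset\mathbb C$. We use the device of a subspace with minimal $\delta$, as in [13]. Among the subspaces containing $p$, $i$ and the constants of $T$, let $A_0$ minimize $\delta$. Let $k$ be the algebraic closure of $\mathbb Q(A_0,e^{A_0})$, with any derivation such that $\partial p=1$. The defect
$$\Delta(a)=e^{-a}\partial e^a-\partial a$$
is $\mathbb Q$-linear on $A_0$. Let $\Delta_1,\dots,\Delta_d\in k$ span its range over $\mathbb Q$.

We follow the computation of one $e_w(p)$, enlarging $A$ from $A_0$ and extending $\partial$ to the algebraic closure $k_A$ of $\mathbb Q(A,e^A)$. We maintain $\delta(A)=\delta(A_0)$ and $\Delta(A)=\Delta(A_0)$. Field operations and integer powers stay within $k_A$.

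At a step involving $(a,e^a)$, one member of the pair lies in $k_A$. If $a\in A$, nothing changes. Otherwise the minimality of $\delta(A)$ forces the other member to be transcendental over $k_A$, and $\delta(A+\mathbb Qa)=\delta(A)$. We may then choose the derivative of that member so that $\Delta(a)=0$, and we replace $A$ by $A+\mathbb Qa$.

At every such step, therefore,
$$\partial e^a=e^a\Big(\partial a+\sum_\nu r_\nu\Delta_\nu\Big),\qquad r_\nu\in\mathbb Q .$$
Adjoining the $r_\nu$ as components with zero derivative gives a polynomial system over $k$ that depends only on the pattern. The extension of $\partial$ depends on $w$, but Lemma 2 allows this.

Combining the three cases with Theorem 1, we obtain:

**Theorem 3.** *The ATM $t_p$ has an arithmetic formula if and only if $p$ is algebraic. For $p$ outside the countable set $\mathcal E$ it has no elementary formula. If Schanuel's conjecture holds, it has an elementary formula if and only if $p$ is algebraic.*

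The statements on elementary formulae carry over to $u\circ t_p\circ u^{-1}$ whenever $u$ and $u^{-1}$ are elementary. This includes the power law and trigonometric conjugations used in [1].

## V. Conclusions

Among continuous, transitive, piecewise analytic interval maps, those with a fixed-length solution are exactly the piecewise DA conjugates of piecewise Möbius maps. The extension to arbitrary single humped maps suggested in [1] therefore cannot produce solutions of fixed length, although representations that grow with $n$ are not excluded. For the asymmetric tent map the growing sums can always be removed. For all but countably many parameters this requires a non-elementary function, and the incomplete Beta function on the upper half plane suffices.

Our formulae are exact representations and are not meant as fast algorithms, since they involve very large integers. For general maps with transcendental coefficients, the construction of Sec. II C also stores the ordering of the laps in real constants, so there it is an existence result. The impossibility results hold even when such constants are allowed. The only conditional statement is the last sentence of Theorem 3, which is needed only for countably many parameters, such as $p=1/e$.
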